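# Unknown Tastes, Random Pools: Tight Regret Bounds for Bayesian Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that wants a user to adopt a product can choose what to disclose, but it often does not know what the user values. Babichenko, Talgam-Cohen, Xu and Zabarnyi (2022) showed that with $n$ states and an arbitrary unknown utility, the platform's minimax regret lies between $1-2/\sqrt n$ and $1-1/(4n^2)$. We close this gap. The largest regret over all priors is exactly $1-1/n$, and the smallest is $1-(2/\sqrt e+o(1))/\sqrt n$. For every prior, we determine the distance of the regret from one up to a factor of $e+o(1)$. The last two guarantees come from a scheme with one parameter, the mass of a randomly drawn pool of states.

We also study a user whose utility is known to increase in each of $d$ independent attributes. Here the regret was known to be at most $1-2^{-d}$. We improve this guarantee and show that exponential dependence on $d$ is unavoidable: the worst-case regret is $1-e^{-\Theta(d)}$.

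## 1. Introduction

A platform usually knows more about its products than about its users. A rental site knows every feature of a listing, but not which feature a visitor would refuse to accept. A hiring platform knows a candidate's record, but not which skill an employer needs. In both cases the platform gains when the user says yes, and it must decide what to disclose.

Bayesian persuasion (Kamenica and Gentzkow 2011) solves this problem when the user's utility is known. The optimal policy is a *censorship*: the platform ranks the states by utility and pools as many of the best ones as the user will accept. Feng, Ho, Tang and Wei (2026) show that censorship remains optimal when the user's rationality level is unknown. In their model the utilities, and hence the ranking, are still known.

When the utility is unknown, every pool is risky. It may omit the one state the user loves, or contain a state she cannot tolerate. Babichenko, Talgam-Cohen, Xu and Zabarnyi (2022), henceforth BTXZ, measure this risk by *regret*, the adoption probability lost relative to a platform that knows the utility. We call one minus the minimax regret the *margin*. BTXZ place the margin between $1/(4n^2)$ and $2/\sqrt n$.

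> **(Question 1)** *What is the margin when nothing is known about the user's utility? How does it depend on the prior, and which schemes attain it?*

BTXZ also show that ordinal knowledge helps. If the utility is monotone in a single attribute, the regret is at most $1/e$ for any number of states. For $d$ independent attributes, however, their guarantee on the margin falls to $2^{-d}$. This bound does not tell us whether the decay is real.

> **(Question 2)** *If the utility is monotone in $d$ independent attributes, can the platform keep a margin that does not depend on $d$? If not, how fast must the margin decay?*

### 1.1 Our Contributions and Techniques

**The exact worst-case regret.** Every prior admits a scheme with $n$ signals and margin at least $1/n$. No larger bound holds for all priors (Theorem 1).

**The margin of each prior.** Let $m_j$ be the total mass of the $j$ least likely states. Up to a factor of $e+o(1)$, the margin is $\min_j\{m_j+1/(j+1)\}$. For a broad class of priors we also find the leading constant. In particular, the uniform prior has margin $(2/\sqrt e+o(1))/\sqrt n$, and no prior does asymptotically better (Theorem 2).

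**Exponential decay in the number of attributes.** For every product prior, a single pool secures margin $e^{-d/e}/(7\sqrt d)$, where $e^{-1/e}\approx0.692$. For $d$ independent fair bits, no scheme secures more than $3e^{-d/216}$ (Theorem 3). We do not determine the constant in the exponent.

**Key technical ingredient: pooled mass against a mixed adversary.** Our analysis in Section 4 resembles that of Feng et al. (2026). They index schemes by the probability of the pooled signal and let the adversary randomize. Since their payoff is single-peaked in this *pooled mass*, Sion's (1958) theorem shows that one mass suffices.

We also use the pooled mass as the design variable but draw the contents of the pool at random. A three-way decomposition of the states, similar to theirs, reduces an arbitrary utility to one number: how many states its optimal censorship leaves out. A mixed adversary then shows that every signal faces the same single-peaked trade-off in its size. With monotone attributes, we again optimize over one pooled mass. The impossibility result there needs an additional inequality (Lemma 6).

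### 1.2 Related Work

**Robust persuasion.** The model and the benchmark are those of BTXZ. So is the idea of an adversary who makes one state very good and others very bad. Our proofs do not use their theorems. Other work considers unknown private information (Hu and Weng 2021, Dworczak and Pavan 2022), unknown beliefs (Kosterina 2022), small uncertainty about preferences (Gradwohl, Hu and Smorodinsky 2026), and repeated interaction (Castiglioni et al. 2020).

**Combinatorial and probabilistic tools.** The scheme in Section 3 resembles Walker's (1977) alias table. The pigeonhole step in Section 4 is familiar from work on nonnegative subset sums (see Alon, Huang and Sudakov 2012). Lemma 5 uses a continuous version of a standard inequality for monotone events (Grimmett 1999, Chapter 2). Lemma 7 is in the spirit of the "less noisy" comparison of channels (Körner and Marton 1977).

## 2. Preliminaries

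**Environment.** There is a set $\Omega$ of $n\ge2$ states and a prior $\mu$ with full support. The receiver (user) gets utility $u_i\in\mathbb R$ from adopting in state $i$, and zero from rejecting. The sender (platform) commits to a *scheme* $\pi$, which is a distribution over posteriors $\rho$ with mean $\mu$. The receiver adopts when $\rho\cdot u\ge0$. We write

$$\mathrm{Pay}(\pi,u)=\Pr_{\rho\sim\pi}[\rho\cdot u\ge0],\qquad \mathrm{Opt}(u)=\sup_\pi \mathrm{Pay}(\pi,u).$$

**Regret and margin.** The minimax regret is $\inf_\pi\sup_u\{\mathrm{Opt}(u)-\mathrm{Pay}(\pi,u)\}$. The margin is one minus this value:

$$V(\mu)=\sup_\pi\inf_u\ \{1-\mathrm{Opt}(u)+\mathrm{Pay}(\pi,u)\}.$$

When $\Omega$ is a product of $d$ ordered sets, $V^{\rm mon}(\mu)$ denotes the same quantity with $u$ restricted to be nondecreasing in each coordinate. In Sections 3 and 4 we label the states so that $\mu_1\le\dots\le\mu_n$, and set $m_j=\mu_1+\dots+\mu_j$ with $m_0=0$.

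**The censorship benchmark.** For $q\in[0,1]$, the *top-$q$ pool* of $u$ collects prior mass $q$ in decreasing order of utility, splitting at most one state. The following lemma is standard (see Renault, Solan and Vieille 2017).

**Lemma 1.** *$\mathrm{Opt}(u)$ is the largest mass of a measure $\nu$ with $0\le\nu\le\mu$ and $\nu\cdot u\ge0$. It is attained by a top-$q$ pool.*

*Proof.* Merging the signals that lead to adoption gives such a measure. Conversely, any such measure can be sent as one signal. Among measures of mass $q$, the top-$q$ pool maximizes $\nu\cdot u$. ∎

All mass outside the optimal pool has negative utility, since otherwise the pool could be enlarged.

**Mixed adversaries.** All our upper bounds on the margin use the next lemma. Given $B\subseteq\Omega$ and $f:\Omega\to\mathbb R$, we say that a posterior $\rho$ *passes* $(B,f)$ if $\rho(B)=0$ and $\rho\cdot f\ge0$.

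**Lemma 2.** *Let $(B,f)$ be random with finitely many values, and suppose that $\sum_{i\notin B}\mu_if_i\ge0$ always. Then*

$$V(\mu)\le \mathbb E[\mu(B)]+\sup_\pi\Pr[\rho\text{ passes }(B,f)],$$

*where $\rho\sim\pi$ is independent of $(B,f)$. If $B$ is always a down-set and $f$ is always monotone, the same bound holds for $V^{\rm mon}(\mu)$.*

*Proof.* Let $u^M$ equal $-M$ on $B$ and $f$ elsewhere. Pooling the complement of $B$ shows that $\mathrm{Opt}(u^M)\ge1-\mu(B)$. For each $\rho$, the indicator of $\rho\cdot u^M\ge0$ converges to the indicator of passing as $M\to\infty$. Fix $\pi$, bound the infimum over $u$ by the average over $u^M$, and apply dominated convergence. In the monotone case, $u^M$ is monotone for large $M$. ∎

## 3. The Worst-Case Regret Is Exactly $1-1/n$

Define

$$\tau(\mu)=\min_{0\le j\le n-1}\Big\{m_j+\frac1{j+1}\Big\}.$$

**Theorem 1.** *Every prior satisfies $1/n\le V(\mu)\le\tau(\mu)$. Consequently, the supremum of the minimax regret over priors on $n$ states is $1-1/n$.*

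**Rare states are the obstacle.** Making a rare state intolerable costs an informed sender almost nothing. A rare state can also carry all of the receiver's surplus. The uninformed sender therefore needs a separate signal for each rare state, and that signal must be sent with substantial probability. Our scheme fills it up with mass from the common states.

*Proof of Theorem 1.* **The scheme.** Call a state *heavy* if its mass is at least $1/n$, and *light* otherwise. For a heavy state $h$, put $r_h=\mu_h-1/n$. Then

$$R:=\sum_{h\text{ heavy}}r_h=\sum_{i\text{ light}}(1/n-\mu_i).$$

There is one signal for each state.

- The signal of a heavy state $h$ contains mass $1/n$ of $h$ and nothing else.
- The signal of a light state $i$ contains all of $i$, and mass $(1/n-\mu_i)r_h/R$ of each heavy state $h$.

These signals exhaust the prior, and each has probability $1/n$.

Fix $u$. If some signal leads to adoption, then $\mathrm{Pay}\ge1/n$ and we are done. Suppose none does. We show that $\mathrm{Opt}(u)\le1-1/n$.

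Every heavy state has $u_h<0$, so $D:=-\sum_hr_hu_h\ge0$. Rejection of the signal of a light state $i$ gives $\mu_iu_i<(1/n-\mu_i)D/R$.

Let $0\le\nu\le\mu$ have mass greater than $1-1/n$. For light $i$ we have $\nu_iu_i\le(1/n-\mu_i)D/R$, whatever the sign of $u_i$. So the light states contribute at most $D$ to $\nu\cdot u$. For heavy $h$ we have $\nu_h>r_h$. Since a heavy state exists, the heavy states contribute strictly less than $-D$. Thus $\nu\cdot u<0$, and Lemma 1 gives the claim.

**The upper bound.** Fix $j\le n-1$, and choose uniformly among the following $j+1$ pairs:

- $B=[j]$ and $f=0$;
- for each $g\in[j]$, $B=[j]\setminus\{g\}$ and $f=\mathbf 1_g/\mu_g-1$.

Each pair satisfies the hypothesis of Lemma 2. A posterior passes the first pair only if its support misses $[j]$. It passes the pair for $g$ only if its support meets $[j]$ in exactly $\{g\}$. So it passes at most one pair, and $V(\mu)\le m_j+1/(j+1)$.

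Finally, take $j=n-1$ and let $m_{n-1}\to0$. The upper bound tends to $1/n$. ∎

## 4. A Single Pooled Mass Is Nearly Optimal for Every Prior

We now show that $\tau(\mu)$ is the right order of magnitude for every prior. When the least likely states have similar masses, we also obtain the leading constant. All asymptotics are as $n\to\infty$.

**Theorem 2.**

*(i) Uniformly over priors, $(1/e-o(1))\,\tau(\mu)\le V(\mu)\le\tau(\mu)$.*

*(ii) Suppose that some $J=J(n)\le n$ satisfies $\mu_J/\mu_1\to1$ and $J\sqrt{\mu_1}\to\infty$. Then $V(\mu)=(2+o(1))\sqrt{\mu_1/e}$.*

*(iii) Every prior satisfies $V(\mu)\le2/(\sqrt{en}-1)$, and the uniform prior attains this bound asymptotically.*

For example, a Zipf prior, whose $k$-th largest mass is proportional to $1/k$, has margin $(2+o(1))/\sqrt{en\ln n}$. This follows from part (ii) with $J=\lceil n/\ln n\rceil$.

**The pools must be random.** Under the uniform prior, any fixed partition of the states has margin at most $1/n$. If a pool contains two states, the adversary makes one very good and the other far worse, and gives all other states utility $-1$. If all pools are singletons, the adversary makes just one state good. Random pools improve on this by a factor of order $\sqrt n$.

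**Proof overview.** Suppose the adversary makes $x$ rare states intolerable, which lowers the benchmark by about $x\mu_1$. A random pool of mass $p$ contains the good state with probability $p$, and avoids the intolerable states with probability about $e^{-px}$. This suggests the game

$$\Phi(p,x)=x\mu_1+pe^{-px}.$$

The function $\Phi$ is single-peaked in $p$ and convex in $x$. It has a saddle point at $p=\sqrt{e\mu_1}$ and $x=1/p$, with value $2\sqrt{\mu_1/e}$. Lemma 3 shows that random pools achieve this trade-off against every utility. Lemma 4 shows that no other signals beat it.

**Random-pool schemes.** Fix an integer $L\ge4$, and let $p=1/L$ and $\theta=L^{-3/2}$.

1. Cut each state of mass $\mu_i>\theta$ into $\lceil\mu_i/\theta\rceil$ equal *pieces*. Each of them has mass in $(\theta/2,\theta]$. Every other state is a single uncut piece.
2. Color the pieces independently and uniformly with $L$ colors.
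3. Announce the coloring and the color of the realized piece. Given the state, the realized piece is uniform among its pieces.

**Lemma 3.** *There are constants $\kappa_L\to1$, independent of $n$ and $\mu$, such that*

$$V(\mu)\ge\kappa_L\min_{0\le j\le n}\{m_j+p(1-p)^j\}.$$

*Proof.* Fix $u$ and let $\varepsilon=1-\mathrm{Opt}(u)$. The minimum is at most $p$, and our $\kappa_L$ will be at most one. So we may assume $\varepsilon<p$.

**Three-way decomposition.** Order the pieces by decreasing utility. The optimal pool divides them into a set $P$ of fully pooled pieces, at most one partly pooled piece, and the fully excluded pieces. A partly pooled piece has negative utility. Hence the mass-weighted utility of $P$ is nonnegative. Moreover, $\mu(P)\ge1-\varepsilon-\theta\ge1-2p\ge1/2$.

Let $j$ be the number of fully excluded uncut pieces. Then $m_j\le\varepsilon$. There are at most $2\varepsilon/\theta\le2\sqrt L$ other fully excluded pieces. So at most $j+2\sqrt L+1$ pieces lie outside $P$.

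**Coloring $P$.** We use the Chernoff bound: a sum of independent variables in $[0,\theta]$ with mean $M$ falls below $(1-\delta)M$ with probability at most $e^{-\delta^2M/(2\theta)}$. Take $\delta=L^{-1/6}$ and apply a union bound over the colors. With probability at least $1-Le^{-L^{1/6}/4}$, every color receives mass at least $(1-\delta)p(1-2p)$ from $P$.

For every coloring of $P$, some color receives nonnegative total utility from $P$. Select the first such color.

**Coloring the other pieces.** Their colors are independent of the coloring of $P$. They all avoid the selected color with probability at least $(1-p)^{j+2\sqrt L+1}$. In that event, the selected color leads to adoption. Therefore $\mathrm{Pay}\ge\kappa_Lp(1-p)^j$, where

$$\kappa_L=\big(1-Le^{-L^{1/6}/4}\big)^+\big(1-L^{-1/6}\big)\Big(1-\frac2L\Big)\Big(1-\frac1L\Big)^{2\sqrt L+1}\longrightarrow1.$$

Adding $\varepsilon\ge m_j$ completes the proof. ∎

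**Lemma 4.** *Let $J\le n$, and suppose that $\beta:=(eJm_J)^{-1/2}<1$. Then*

$$V(\mu)\le\frac2{1-\beta}\sqrt{\frac{m_J}{eJ}}.$$

*Proof.* Draw $g$ uniformly from $[J]$. Put each other state of $[J]$ in $B$ independently with probability $\beta$, and let $f=\mathbf 1_g/\mu_g-1$. Then $\mathbb E[\mu(B)]\le\beta m_J$.

Consider a posterior whose support contains $s$ states of $[J]$. To pass, its support must contain $g$ and avoid $B$. This has probability

$$\frac sJ(1-\beta)^{s-1}\le\frac{se^{-\beta s}}{J(1-\beta)}\le\frac1{e\beta J(1-\beta)}.$$

Both $\beta m_J$ and $1/(e\beta J)$ equal $\sqrt{m_J/(eJ)}$. Lemma 2 now gives the bound. ∎

*Proof of Theorem 2.* **Part (i).** The upper bound is in Theorem 1. Write $\tau=\tau(\mu)$. Taking $j=\lfloor\sqrt n\rfloor$ shows that $\tau\le2/\sqrt n$. Let $L=\lceil1/\tau\rceil+1$. Then $L\to\infty$ and $\tau\ge p=(1-o(1))\tau$, uniformly over priors. Since $(1-1/L)^{L-1}\ge1/e$, we have $(1-p)^j\ge e^{-\tau j}$.

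We claim that $m_j+p(1-p)^j\ge p/e$ for every $j$. This is clear if $m_j\ge\tau$. Otherwise write $m_j=x\tau$ with $0\le x<1$. The definition of $\tau$ gives $\tau j\le1/(1-x)$, so

$$(1-p)^j\ge e^{-1/(1-x)}\ge1/e-x.$$

The last step holds because the derivative of $e^{-1/(1-x)}$ is at least $-4/e^2>-1$. Since $m_j\ge px$, the claim follows. Now apply Lemma 3.

**Part (ii).** We have $m_J=(1+o(1))J\mu_1$, so $\beta\to0$ in Lemma 4. This gives the upper bound.

For the lower bound, take $L=\lceil(e\mu_1)^{-1/2}\rceil$, which tends to infinity, and let $p'=-\ln(1-p)$. Since $m_j\ge j\mu_1$,

$$\min_j\{m_j+p(1-p)^j\}\ge\min_{x\in\mathbb R}\{x\mu_1+pe^{-p'x}\}=\frac{\mu_1}{p'}\Big(1+\ln\frac{pp'}{\mu_1}\Big).$$

Both $p$ and $p'$ equal $(1+o(1))\sqrt{e\mu_1}$. So the right-hand side is $(2+o(1))\sqrt{\mu_1/e}$, and Lemma 3 applies.

**Part (iii).** Apply Lemma 4 with $J=n$. For the uniform prior, apply part (ii) with $J=n$. ∎

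## 5. The Value of Ordinal Knowledge Decays Exponentially

We now let the state consist of $d$ independent ordered attributes. The sender knows only that the utility is nondecreasing in each of them.

**Theorem 3.**

*(i) For every product prior on $d$ attributes, a scheme with two signals guarantees*

$$V^{\rm mon}(\mu)\ge\frac{e^{-d/e}}{7\sqrt d}.$$

*(ii) For the uniform prior on $\{0,1\}^d$, we have $V^{\rm mon}(\mu)\le3e^{-d/216}$.*

Part (i) improves on $2^{-d}$ for all $d\ge10$. Part (ii) answers Question 2: the margin must decay exponentially, even when each attribute is a fair bit.

**Proof overview.** For part (i), we rank each state by the prior mass that it dominates, and pool the top of this ranking. A larger pool is sent more often, but the adversary can put an intolerable state into it more cheaply. We choose the pooled mass at which these two quantities roughly meet.

For part (ii), the adversary chooses a random list of desirable attributes and many random lists of unacceptable defects. A posterior that often satisfies the first list must have a widely spread support. Such a support almost certainly contains an unacceptable state.

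### 5.1 A Censorship for Product Priors

Write each attribute as a nondecreasing function of a uniform variable $x_i\in[0,1]$, with the $x_i$ independent. The sender can sample $x$ conditional on the state, and every monotone utility becomes a monotone function of $x$. Let

$$a=e^{-d/e},\qquad\lambda=e^{1/e},\qquad A=\Big\{x:\prod_ix_i\ge a\Big\}.$$

The sender announces whether $x\in A$.

**Lemma 5.** *We have $\Pr[A]\ge a/(e\sqrt d)$. Every measurable down-set $B\subseteq[0,1]^d$ satisfies $\Pr[B\mid A]\le\Pr[B]^\lambda$.*

The proof is in Appendix A.

*Proof of Theorem 3(i).* Let $c=a/(7\sqrt d)$. Then $c\le\Pr[A]$. Also $c\le a-a^\lambda$, because $1-a^{\lambda-1}\ge1-e^{-(\lambda-1)/e}>1/7$.

Fix a monotone $u$ and let $\varepsilon=1-\mathrm{Opt}(u)$. If $\varepsilon\ge c$, there is nothing to prove. Assume $\varepsilon<c$. It suffices to show that the signal $A$ leads to adoption.

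Fix a level $s$. The set $B=\{u<s\}$ is a down-set; let $b=\Pr[B]$. Conditional on the optimal pool, $B$ has probability $(b-\varepsilon)^+/(1-\varepsilon)$. We claim that

$$\Pr[B\mid A]\le\frac{(b-\varepsilon)^+}{1-\varepsilon}.\tag{1}$$

If $B$ contains a point $x\in A$, then it contains the box below $x$, and so $b\ge a$. Thus the left-hand side of (1) is zero when $b<a$.

For $b\in[a,1]$, consider the function $b-\varepsilon-(1-\varepsilon)b^\lambda$. It is concave, it vanishes at $b=1$, and at $b=a$ it is at least $a-a^\lambda-\varepsilon\ge0$. So it is nonnegative on $[a,1]$, and Lemma 5 gives (1).

Since (1) holds for every $s$, the utility conditional on $A$ stochastically dominates the utility conditional on the optimal pool. The latter has nonnegative mean. Hence $\mathbb E[u\mid A]\ge0$. ∎

### 5.2 No Scheme Avoids Exponential Decay

Let $\mu$ be uniform on $\{0,1\}^d$. For $T,S\subseteq[d]$, define the up-set and down-set

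$$G_T=\{y:y_i=1\text{ for all }i\in T\},\qquad B_S=\{y:y_i=0\text{ for all }i\in S\}.$$

Let $T$ contain each coordinate independently with probability $1/2$. Let $S$ contain each coordinate independently with probability $1/36$. For a posterior $\rho$, put

$$W(\rho)=\mathbb E_T\Big[\frac{\rho(G_T)}{\mu(G_T)}\Big],\qquad H(\rho)=\Pr_S[\rho(B_S)>0].$$

The function $W$ is linear with $W(\mu)=1$. So it has mean one under every scheme.

**Lemma 6.** *Every posterior $\rho$ satisfies*

$$\Pr_T[\rho(G_T)\ge\mu(G_T)]\le\sqrt{W(\rho)H(\rho)}.$$

The proof is in Appendix A.

*Proof of Theorem 3(ii).* Draw $T$ and $k$ copies $S_1,\dots,S_k$ of $S$, all independent. Set

$$B=B_{S_1}\cup\dots\cup B_{S_k},\qquad f=\mathbf 1_{G_T}/\mu(G_T)-1.$$

Then $B$ is a down-set and $f$ is monotone. Harris's (1960) inequality says that two up-sets are nonnegatively correlated under a product measure. Hence $\mu(G_T\setminus B)\ge\mu(G_T)(1-\mu(B))$, which is the hypothesis of Lemma 2. Furthermore,

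$$\mathbb E[\mu(B)]\le k\,\mathbb E[2^{-|S|}]=k(71/72)^d.$$

By independence and Lemma 6, a fixed posterior $\rho$ passes with probability at most

$$\sqrt{W(\rho)H(\rho)}\,(1-H(\rho))^k\le\sqrt{W(\rho)}\,\max_{h\ge0}\sqrt h\,e^{-kh}=\sqrt{\frac{W(\rho)}{2ek}}.$$

Under any scheme, $\mathbb E\sqrt{W(\rho)}\le1$ by Jensen's inequality. Lemma 2 therefore gives

$$V^{\rm mon}(\mu)\le k(71/72)^d+(2ek)^{-1/2}.$$

Let $\gamma=(71/72)^{d/3}$ and $k=\lceil\gamma^{-2}\rceil\le2\gamma^{-2}$. The bound is then at most $3\gamma\le3e^{-d/216}$. ∎

## 6. Conclusions and Future Directions

When the user's utility is arbitrary, the platform's margin is governed by the least likely states. It ranges from exactly $1/n$ to asymptotically $2/\sqrt{en}$, and random pools of a single mass come within a constant factor of it for every prior. Knowing that the utility is monotone in independent attributes gives a margin that does not depend on the number of states. In the worst case, that margin is exponentially small in the number of attributes.

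Two constants remain open. For priors outside Theorem 2(ii), the leading constant may depend on how the rarest states are allocated among the pools. For product priors, the worst-case exponent lies between $1/216$ and $1/e$, and we do not expect the smaller value to be sharp.

## References

- Alon, N., H. Huang, B. Sudakov (2012). Nonnegative $k$-sums, fractional covers, and probability of small deviations. *Journal of Combinatorial Theory, Series B* 102.
- Babichenko, Y., I. Talgam-Cohen, H. Xu, K. Zabarnyi (2022). Regret-minimizing Bayesian persuasion. *Games and Economic Behavior* 136.
- Castiglioni, M., A. Celli, A. Marchesi, N. Gatti (2020). Online Bayesian persuasion. *NeurIPS*.
- Dworczak, P., A. Pavan (2022). Preparing for the worst but hoping for the best: Robust (Bayesian) persuasion. *Econometrica* 90.
- Feng, Y., C.-J. Ho, W. Tang, T. Wei (2026). Less rational, more transparent: Censorship as (robustly) optimal disclosure. arXiv preprint.
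- Gradwohl, R., F. Hu, R. Smorodinsky (2026). Robustness of persuasion to receiver preferences. arXiv:2605.28265.
- Grimmett, G. (1999). *Percolation*, 2nd ed. Springer.
- Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56.
- Hu, J., X. Weng (2021). Robust persuasion of a privately informed receiver. *Economic Theory* 72.
- Kamenica, E., M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101.
- Körner, J., K. Marton (1977). Comparison of two noisy channels. In *Topics in Information Theory*. North-Holland.
- Kosterina, S. (2022). Persuasion with unknown beliefs. *Theoretical Economics* 17.
- Renault, J., E. Solan, N. Vieille (2017). Optimal dynamic information provision. *Games and Economic Behavior* 104.
- Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics* 8.
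- Walker, A. J. (1977). An efficient method for generating discrete random variables with general distributions. *ACM Transactions on Mathematical Software* 3.

## Appendix A. Missing Proofs in Section 5

### A.1 Proof of Lemma 5

Write $(-\ln x_i)_{i\le d}=Z\Theta$, where $Z=-\sum_i\ln x_i$. The variable $Z$ has the Gamma distribution with shape $d$, and it is independent of the direction $\Theta$. Let $F$ be its distribution function and let $t=d/e$. Then $A=\{Z\le t\}$, and $F(t)$ is the probability that a Poisson variable with mean $t$ is at least $d$.

The inequality $d!\le e\sqrt d\,(d/e)^d$ and the Poisson Chernoff bound give

$$\frac a{e\sqrt d}\le e^{-t}\frac{t^d}{d!}\le F(t)\le e^{-t}\Big(\frac{et}d\Big)^d=a=\lambda^{-d}.$$

This proves the first claim.

A change of variables in the Gamma integral gives $F(\lambda r)\le\lambda^dF(r)$ for $r\ge0$. Hence

$$\Pr[Z\le r\mid A]=\min\{F(r)/F(t),1\}\ge F(\lambda r).$$

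So $Z$ conditional on $A$ is stochastically smaller than $Z/\lambda$. Conditioning on $A$ does not affect $\Theta$. For a down-set $B$, it follows that

$$\Pr[B\mid A]\le\Pr\big[(x_1^{1/\lambda},\dots,x_d^{1/\lambda})\in B\big].$$

We show by induction on $d$ that the right-hand side is at most $\Pr[B]^\lambda$. The case $d=0$ is trivial. Let $b(s)$ be the volume of the section of $B$ whose last coordinate is $s$. The function $b$ is nonincreasing, so $s\,b(s)\le\int_0^sb$. The variable $x_d^{1/\lambda}$ has density $\lambda s^{\lambda-1}$. By the induction hypothesis, the probability is at most

$$\int_0^1\lambda s^{\lambda-1}b(s)^\lambda\,ds\le\int_0^1\lambda\Big(\int_0^sb\Big)^{\lambda-1}b(s)\,ds=\Big(\int_0^1b\Big)^\lambda=\Pr[B]^\lambda.\qquad∎$$

### A.2 Proof of Lemma 6

For $y\in\{0,1\}^d$, let $T_y$ contain each coordinate with $y_i=1$ independently with probability $2/3$, and no other coordinate. Let $S_y$ contain each coordinate with $y_i=0$ independently with probability $1/9$, and no other coordinate.

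**Lemma 7.** *For every positive function $\varphi$ on the subsets of $[d]$, there is a positive function $v$ such that*

$$\mathbb E[v(T)]\le\mathbb E[\varphi(S)]\qquad\text{and}\qquad\mathbb E\Big[\frac1{v(T_y)}\Big]\le\mathbb E\Big[\frac1{\varphi(S_y)}\Big]\quad\text{for all }y.$$

*Proof.* **One coordinate.** Identify subsets with bits. After scaling, $\varphi(0)=1$ and $\varphi(1)=1/(1+z)$ for some $z>-1$. Put

$$w=\min\{z/18,\,1/8\},\qquad v(0)=\frac1{1+2w},\qquad v(1)=\frac1{1-w}.$$

For $y=0$, the second inequality reads $1+2w\le1+z/9$. For $y=1$, it reads $\frac13(1+2w)+\frac23(1-w)\le1$. Both hold.

The first inequality is equivalent to

$$\frac{w(1-4w)}{2(1+2w)(1-w)}\ge\frac z{36(1+z)}.\tag{2}$$

If $z\ge9/4$, then $w=1/8$ and the left-hand side is $1/35$, so (2) holds. If $z<9/4$, then $w=z/18$. Clearing the positive denominators turns (2) into

$$z\big[(1-4w)(1+z)-(1+2w)(1-w)\big]\ge0.$$

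The left-hand side equals $z^2(117-35z)/162$, which is nonnegative.

**Many coordinates.** Let $\varphi_0=\varphi$. Obtain $\varphi_i$ from $\varphi_{i-1}$ by applying the one-coordinate construction in coordinate $i$, separately for each value of the other coordinates.

Evaluate $\varphi_i$ at the random set that follows $T$ on the first $i$ coordinates and $S$ on the rest. Since the coordinates are independent, averaging the one-coordinate inequality shows that this expectation is nonincreasing in $i$. The same argument applies to $1/\varphi_i$, with $T_y$ and $S_y$ in place of $T$ and $S$. Take $v=\varphi_d$. ∎

*Proof of Lemma 6.* Fix $\delta>0$. Let $\varphi(S)=1$ if $\rho(B_S)>0$, and $\varphi(S)=\delta$ otherwise. If $\rho(y)>0$, then $\varphi(S_y)=1$ always, because $y\in B_{S_y}$. Lemma 7 thus gives a positive function $v$ with

$$\mathbb E[v(T)]\le H(\rho)+\delta,\qquad\mathbb E[1/v(T_y)]\le1\quad\text{whenever }\rho(y)>0.$$

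Write $Q_T=\rho(G_T)/\mu(G_T)=2^{|T|}\rho(G_T)$, and let $|y|$ be the number of ones in $y$. A set $T'$ with $y\in G_{T'}$ satisfies $\Pr[T_y=T']=2^{|T'|}/3^{|y|}$. So for every function $\psi$,

$$\mathbb E[Q_T\,\psi(T)]=\sum_y\rho(y)\,\frac{3^{|y|}}{2^d}\,\mathbb E[\psi(T_y)].$$

Taking $\psi=1$ gives $W(\rho)$. Taking $\psi=1/v$ therefore gives $\mathbb E[Q_T/v(T)]\le W(\rho)$. By the Markov and Cauchy–Schwarz inequalities,

$$\Pr[Q_T\ge1]\le\mathbb E\sqrt{Q_T}\le\sqrt{\mathbb E[Q_T/v(T)]\;\mathbb E[v(T)]}\le\sqrt{W(\rho)\,(H(\rho)+\delta)}.$$

Letting $\delta\to0$ completes the proof. ∎
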